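\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{inv}{Invariant}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Pot}{\mathcal P}
\newcommand{\negl}{\mathsf{negl}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Nearly Optimal Deterministic Online Embedding\\ of Metric Spaces into Constant Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adaptive adversary exposes $n$ points of a metric space, and each must be placed in $\R^d$ on arrival, deterministically and irrevocably. For constant $d$, the best published bound on the distortion is exponential in $n$. Licht, Newman and Rabinovich asked whether a polynomial bound is possible.

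Our first result is that for every fixed $d\ge480$ the distortion can be kept at $n^{1/2+O(1/d)}$. The exponent $1/2$ cannot be improved even when the dimension is unbounded.

Our second result, which implies the first, is an online dimension reduction theorem. Euclidean metrics embed online into $\R^d$ with distortion $n^{O(1/d)}$, matching the offline optimum up to the constant in the exponent. Neither bound depends on the aspect ratio or requires knowing $n$. When $n$ is known, dimension $O(\log n)$ gives polylogarithmic distortion for Euclidean metrics.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two theorems govern the offline embedding of finite metrics into Euclidean spaces of low dimension. Bourgain~\cite{Bou} embeds any $n$-point metric into $\ell_2$ with distortion $O(\log n)$, and Johnson and Lindenstrauss~\cite{JL} reduce the dimension by a random projection. Combining them, Matou\v{s}ek~\cite{Mat} obtained distortion $n^{2/d}\log^{O(1)}n$ in $\R^d$. A volume argument shows that $n$ equidistant points require distortion $\Omega(n^{1/d})$.

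In the online problem the points come one at a time, and an image cannot be moved once it is chosen. Its study was initiated in~\cite{IMSZ} and continued in~\cite{BFU}, for randomized embeddings of an input that is fixed in advance. In that model a random projection still reduces the dimension. It fails against an adaptive adversary, who can learn a linear map from its values and then expose two points with the same image.

Deterministic embeddings were taken up by Newman and Rabinovich~\cite{NR}. They showed that the optimal distortion in the line is $2^{\Theta(n)}$, and that $\Omega(\sqrt n)$ is necessary in $\ell_2$. They conjectured that polynomial distortion is possible in polynomial dimension, and raised the possibility that constant dimension suffices. Bhore, Filtser and T\'oth~\cite{BFT} achieved $O(\sqrt n\log n)$ with no restriction on the dimension. Recently, Licht, Newman and Rabinovich~\cite{LNR} turned to constant dimension. They obtained polynomial distortion in the plane for points of a fixed solid graph, and distortion $n^{O(1/d)}$ in $\R^d$ for ultrametrics and $\alpha$-trees. For general metrics they left open whether the distortion is polynomial or exponential, in every fixed dimension $d>1$.

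We answer this question for all $d$ above an absolute constant, and determine the optimal exponent up to $O(1/d)$. It tends to $1/2$. Thus, for every $\epsilon>0$, dimension $O(1/\epsilon)$ is as good as unbounded dimension up to a factor $n^\epsilon$.

The reason is that dimension reduction survives an adaptive adversary. We show that the bound $n^{O(1/d)}$ of~\cite{LNR} for ultrametrics holds for all Euclidean metrics. Our map is nonlinear. It is built from coarse scales to fine ones by adding small, rapidly oscillating perturbations, in the manner of Nash~\cite{Nash}; see Tao~\cite{Tao} for an offline embedding into bounded dimension in this tradition. The main work is to keep the derivative of the map close to low rank at the exposed points, so that there is always room for the next perturbation.

To sum up, in sufficiently high constant dimension, the only loss beyond $n^{O(1/d)}$ is the one already present in $\ell_2$. Our constants are large and not optimized, and the argument does not reach the plane. We make no claims about running time.

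\section{Notations and Preliminaries}\label{sec:notation}

\noindent{\bf Online embeddings:} The points are exposed in the order $x_1,\dots,x_n$, and we write $X_t=\{x_1,\dots,x_t\}$ and $X=X_n$. An online embedding chooses $f(x_t)$ as a function of the distances in $X_t$. Its distortion is $\mathrm{Lip}(f)\,\mathrm{Lip}(f^{-1})$. Our embedders are deterministic and their guarantees hold for every input sequence, so the adversary may be adaptive. The aspect ratio $\Delta$ is the largest distance in $X$ divided by the smallest.

We analyze our constructions in hindsight, using maps that depend on the whole sequence. Such a map is \emph{causal} if its value at each $x_t$ depends only on the input up to time $t$. When a lemma asserts that an object exists, we fix one choice for each input to the lemma.

\medskip\noindent{\bf Norms and derivatives:} The Euclidean norm is $|\cdot|$, matrices carry the operator norm, and $a_+=\max(a,0)$. For a Lipschitz map $F$ from a normed space to a finite-dimensional one, $\dot F$ is its derivative along a line segment traversed at unit speed. Statements about $\dot F$ hold almost everywhere on every segment.

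\medskip\noindent{\bf Known results:} We use the following two theorems, as well as the Lipschitz extension theorems of McShane (real-valued maps) and Kirszbraun (maps between Euclidean spaces).

(a) \cite[Theorem 1]{BFT} Every metric embeds deterministically online into $\ell_2$ with distortion $O(\log n)\cdot\min\{\sqrt n,\sqrt{\log 2\Delta}\}$, without prior knowledge of $n$ or $\Delta$.

(b) \cite{Bou,Mat} For $m\le2\log n$, every metric on at most $n$ points embeds offline into $\R^m$ with distortion $n^{2/m}\log^{O(1)}n$. This is Bourgain's embedding followed by a random projection.

\section{Our Results}\label{sec:results}

Throughout this section, $C$ denotes an absolute constant.

\medskip\noindent{\bf Euclidean metrics:} The central result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge240$, and let $n$ be known in advance. Any $n$ points of a Euclidean metric can be embedded deterministically online into $\R^d$ with distortion $O\big((n^{1/d}\log n)^C\big)$.
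\end{theorem}

The bound is uniform in $d$, so it is polylogarithmic for $d=\Theta(\log n)$. For fixed $d$, we can dispense with the knowledge of $n$.

\begin{theorem}\label{thm:unknown}
For every fixed $d\ge480$ there is a deterministic online embedding of Euclidean metrics into $\R^d$ whose distortion after $n$ points is $O_d(n^{C/d})$, for every $n$.
\end{theorem}

By the volume bound, this is optimal up to the value of $C$, even offline. Since ultrametrics are Euclidean, it also removes the assumption that $n$ is known from the ultrametric theorem of~\cite{LNR}, as asked there. The price is a large $d$ and a larger constant in the exponent.

\medskip\noindent{\bf General metrics:} Composing with the embedding of~\cite{BFT}, we get the following.

\begin{theorem}\label{thm:general}
For every fixed $d\ge480$, every metric can be embedded deterministically online into $\R^d$, without prior knowledge of $n$ or $\Delta$, with distortion
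\[
O_d\Big(n^{C/d}\cdot\min\big\{\sqrt n,\sqrt{\log2\Delta}\big\}\Big).
\]
If $n$ is known, dimension $O(\log n)$ suffices for distortion $\log^{O(1)}n\cdot\min\{\sqrt n,\sqrt{\log2\Delta}\}$.
\end{theorem}

Together with the lower bound of~\cite{NR}, the optimal distortion in $\R^d$ lies between $\Omega(n^{1/2})$ and $O_d(n^{1/2+C/d})$. When $\Delta\le2^{n^{1/d}}$, for example for unweighted graphs on $n$ vertices, the worst-case distortion is $n^{\Theta(1/d)}$ both online and offline.

\section{Proofs}\label{sec:proofs}

This section states the three main ingredients, explains the ideas behind them, and derives the theorems. The ingredients are proved in full in the Appendix.

We may assume that $n$ is a large power of $2$. Fix an integer $1\le k\le\log n$, with logarithms to base $2$, and put
\[
p=60k,\qquad N=k+1,\qquad K=\lceil n^{1/k}\log^{c_0}n\rceil,\qquad \Omega=2^{K^5}.
\]
We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le B\log^{O(1)}n$ with an absolute exponent that does not depend on $c_0$. This absorbs fixed powers of $k$. The constant $c_0$ is chosen so large that each hidden factor below is at most $\log^{c_0/10}n\le K^{1/10}$. For large $n$ we have $K\le n^2$, and $\Omega$ exceeds any fixed power of $n$. We shall embed into $\R^{4p}$ with distortion $K^{O(1)}$.

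\subsection{A bounded range of scales}

The first ingredient works for arbitrary metrics, but only for a limited range of distances. For later use, it separates points even modulo prescribed subspaces.

\begin{theorem}\label{thm:range}
There is an absolute constant $C_1$, independent of $c_0$, with the following property. Let $S>0$. Suppose that $n$ points $x_t$ of a normed space arrive online, each with a subspace $W_t\subseteq\R^p$ of dimension at most $3N$. Then there is a causal $1$-Lipschitz map $g:X\to\R^p$ with $|g|\le S$ such that, whenever $x,y\in X$ and $\Omega^{-20}S\le\|x-y\|\le S$, some $i$ satisfies
\[
\|x_i-x\|\le S\qquad\text{and}\qquad \dist\big(g(x)-g(y),W_i\big)\ge K^{-C_1}\|x-y\|.
\]
\end{theorem}

The idea is to add, at each scale, a perturbation in generic directions. The adversary learns a direction as soon as it is used. We therefore let a point use only directions that were chosen after some very nearby point had been exposed. Switching between directions over such short distances creates steep slopes. Ordinarily the next scale would have to overcome these with still steeper ones, and the expansion would be exponential in the number of scales.

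We prevent this by keeping all steep slopes inside a $k$-dimensional subspace, to which the generic directions are transversal. The map $h$ under construction satisfies $\dot h\approx G\dot F$ for an auxiliary map $F$ into $\R^k$ and a slowly varying matrix $G$. Wherever a new slope is needed, we first make $F$ nearly stationary in one direction, and then use that direction to record the slope. The costs of the scales then add instead of multiplying. The proof is in Appendix~\ref{app:range}.

\subsection{Euclidean metrics -- Theorem \ref{thm:main}}

By the Gram--Schmidt process, we may assume that the points arrive as vectors in $\R^n$. We maintain causal \emph{data} $(f,J,L)$ on $X$. Here $f(x)\in\R^p$ is the current image, the $p\times n$ matrix $J(x)$ serves as its derivative, and the number $L(x)$ is an upper bound on $\|J(x)\|$. The data are \emph{$s$-regular} if for all $x,y\in X$,
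\[
\|J(x)-J(y)\|+|L(x)-L(y)|\le\frac{|x-y|}{s},\qquad |f(x)-f(y)-J(x)(x-y)|\le\frac{|x-y|^2}{s}.
\]
Replacing $(f,J)$ by $(f+v,J+Dv)$, for a smooth $v:\R^n\to\R^p$, increases $1/s$ by at most $\sup\|D^2v\|$.

Let $\eta=n^{-C_2}$, where $C_2=\max\{100,4(C_1+2)\}$. Then $\sqrt\eta\le K^{-C_1-2}$.

\begin{definition}
A pair $(J,L)$ is \emph{admissible} if $1\le L\le2$ and $\|J\|\le L-\eta$. If $J$ has singular values $L>\sigma_1\ge\dots\ge\sigma_p$, its \emph{potential} is
\[
\Pot(J,L)=\sum_{i=1}^p\varphi(\sigma_i)-L,\qquad \varphi(\sigma)=\ln\Big(1+\frac{\sigma^2}{\eta^2}\Big)-\ln\Big(1-\frac{\sigma^2}{L^2}\Big).
\]
An admissible pair is \emph{cool} if $\Pot(J,L)\le\Pot^*:=3N\ln(1/\eta)$. These terms apply to a point $x$ through its pair $(J(x),L(x))$.
\end{definition}

\begin{observation}\label{obs:pot}
Let $(J,L)$ be admissible. Then $\Pot\lesssim1$, and increasing $L$ by $a$ decreases $\Pot$ by at least $a$. If the pair is cool, at most $3N$ singular values exceed $\sqrt\eta$. If it is not cool, then $\sigma_N\ge\eta$.
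\end{observation}
\begin{proof}
Each $\varphi(\sigma_i)$ lies in $[0,\ln(10/\eta^3)]$ and is nonincreasing in $L$. It exceeds $\ln(1/\eta)$ if $\sigma_i>\sqrt\eta$, and is at most $1$ if $\sigma_i<\eta$. In particular, $\sigma_N<\eta$ implies $\Pot\le(N-1)\ln(10/\eta^3)+p\le\Pot^*$.
\end{proof}

Cool points have many free directions, in which we can insert the map of Theorem~\ref{thm:range}. The next lemma, proved in Appendix~\ref{app:sep}, does this while barely increasing $L$. It is stated at scale $1$. Call $x_t$ an \emph{anchor} if its distance to every earlier point is at least $1$.

\begin{lemma}[Separation]\label{lem:sep}
Suppose that the data are $1$-regular, all points are cool, and $L\le3/2$. There is a smooth $v$ such that the data $(f+v,J+Dv,L+2\sqrt\eta)$ are causal, admissible and $\Omega^{-24}$-regular, and:
\begin{enumerate}[(a)]
\item $|v|\le1$, and $v$ is $O(1)$-Lipschitz on $X$;
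\item $v$ vanishes within distance $\Omega^{-25}$ of every anchor;
\item if $x,y\in X$ and $\Omega^{-11}\le|x-y|\le\Omega^{-3}$, then $|(f+v)(x)-(f+v)(y)|\ge2K^{-C_1-2}|x-y|$.
\end{enumerate}
\end{lemma}

Separation uses up free directions, and we must regain them. To first order, lowering the potential means adding a vector field of negative divergence. A bounded field cannot have divergence $-1$ everywhere. It can, however, have this divergence at all the exposed points, if the compensating flux is routed through unexplored regions. This gives the following lemma, proved in Appendix~\ref{app:cool}.

\begin{lemma}[Cooling]\label{lem:cool}
Suppose that the data are $s$-regular and admissible, and $L\le3/2$. There is a smooth $v$ such that the data $(f+v,J+Dv,L+\eta)$ are causal, admissible and $\eta^{30}s$-regular, and:
\begin{enumerate}[(a)]
\item $|v|\le s$, and $v$ is $1$-Lipschitz;
\item if $x_t$ is cool and at distance at least $s$ from all earlier points, then $v$ vanishes within distance $\eta^{30}s$ of $x_t$;
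\item a point of potential $\Pot$ has new potential at most $\max\{\Pot^*,\ \Pot-K^{-3}/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf One stage.} A stage at scale $s$ receives $s$-regular data in which all points are cool. We describe it for $s=1$. In general, one first divides the points and $f$ by $s$, and scales back at the end.

Apply Lemma~\ref{lem:sep} once and then Lemma~\ref{lem:cool} $K^4$ times. By Observation~\ref{obs:pot}, all points are then cool again. The data are $\Omega^{-25}$-regular, since $\eta^{30K^4}\ge1/\Omega$. By items (b) of the lemmas, anchors stay cool throughout, and $f,J$ do not change at distance less than $\Omega^{-25}$ from an anchor.

These steps have increased $L$ by $2\sqrt\eta+K^4\eta\le3\sqrt\eta$. To finish the stage, keep at each $x$ only the fraction
\[
\nu(x)=\min\big\{1,\ (\Omega^{26}\dist(x,\text{anchors})-1)_+\big\}
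\]
of this increase. This is causal, because later anchors are at distance at least $1$ from $x$. If $\nu(x)<1$, then $J(x)$ is as it was at the start of the stage and $L(x)$ is no smaller, so $x$ is still cool. The resulting data are $\Omega^{-32}$-regular.

Call the stage \emph{idle} if no distance in $X$ lies in $[\Omega^{-26}s,s]$. In an idle stage, being at distance less than $\Omega^{-26}s$ is an equivalence relation, and the first point of each class is an anchor. Hence an idle stage does not change the data.

\medskip\noindent{\bf The embedding.} For each $c\in\{0,1,2,3\}$, run the stages at the scales $\Omega^{32i+8c}$, $i\in\Z$, in decreasing order. Start with $f=0$, $J=0$, $L=1$ at any scale above the diameter, and stop at any scale below the smallest distance. The choice of these two scales is immaterial, since it only adds or removes idle stages. Every stage is causal, and a stage that is idle for $X_t$ does not change the data on $X_t$. So the final $f(x_t)$ can be computed at time $t$. Fewer than $n^2$ stages are not idle, and so $L\le1+3n^2\sqrt\eta\le3/2$ at all times, as the lemmas require. The output is the concatenation of the four final maps, in $\R^{4p}$.

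\medskip\noindent{\bf Expansion.} Fix $c$. List all applications of the two lemmas in order, and let $s_j$ be the regularity scale on entering the $j$th. Then $s_{j+1}\le s_j/2$, and the $j$th application moves each image by at most $s_j$. Given $x,y\in X$, take the last $j$ with $s_j\ge|x-y|$. Before this application, regularity gives $|f(x)-f(y)|\le3|x-y|$. The application itself adds $O(|x-y|)$ by items (a), and all later ones together add at most $4|x-y|$. The expansion is therefore $O(1)$.

\medskip\noindent{\bf Contraction.} Every distance $|x-y|$ lies in $[\Omega^{-11}s,\Omega^{-3}s]$ for a stage scale $s$ of one of the four runs. Lemma~\ref{lem:sep}(c) separates the pair in that stage, and afterwards each image moves by at most $2\Omega^{-24}s$. The final distance is thus at least $K^{-C_1-2}|x-y|$.

Taking $k=\min\{\lfloor d/240\rfloor,\log n\}$ completes the proof.
\end{proof}

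\subsection{Unknown $n$ and general metrics -- Theorems \ref{thm:unknown} and \ref{thm:general}}

We reconcile successive guesses of $n$ by Klee's trick of composing two shears~\cite{Klee}. Related uses of Kirszbraun's theorem appear in~\cite{MMMR}.

\begin{proof}[Proof of Theorem \ref{thm:unknown}]
Let $d'=\lfloor d/2\rfloor$ and $n_j=2^{2^j}$. Let $f_j$ be the embedding of $X_{n_j}$ into $\R^{d'}$ constructed above, divided by an absolute constant so that it is non-expanding. Its contraction is at most $A_j=O_d(n_j^{O(1/d)})$, and we may take $A_j\ge A_{j-1}\ge1$.

By Kirszbraun's theorem there are $A_j$-Lipschitz maps $\alpha,\beta:\R^{d'}\to\R^{d'}$ with $\alpha\circ f_j=f_{j-1}$ and $\beta\circ f_{j-1}=f_j$ on $X_{n_{j-1}}$. They are determined at time $n_{j-1}$. Let $\Psi_j$ be the map $(u,v)\mapsto(u,v+\alpha(u))$ followed by the map $(u,v)\mapsto(v,u-\beta(v))$. It is a bijection of $\R^{2d'}$ of distortion at most $(2A_j)^4$, and it sends $(f_j(x),0)$ to $(f_{j-1}(x),0)$ for $x\in X_{n_{j-1}}$.

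Place $x_t$ at $\Psi_1\circ\dots\circ\Psi_j(f_j(x_t),0)$, where $j\ge0$ is the least index with $t\le n_j$. The same formula, with the same $j$, also gives the images of all earlier points. So the distortion at time $t\ge2$ is at most $A_j\prod_{i\le j}(2A_i)^4=O_d(1)^{j+1}n_j^{O(1/d)}$. Since $n_j\le t^2$ and $j\le1+\log\log t$, this is $O_d(t^{O(1/d)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Feed the output of the embedding (a) of Section~\ref{sec:notation} to Theorem~\ref{thm:unknown}, or to Theorem~\ref{thm:main} with $d=\Theta(\log n)$. For fixed $d$, the factor $\log n$ is $O_d(n^{1/d})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHA} F.~Aurenhammer, F.~Hoffmann, B.~Aronov. Minkowski-type theorems and least-squares clustering. \emph{Algorithmica} 20, 1998.
\bibitem{Bar} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. \emph{FOCS}, 1996.
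\bibitem{BFU} Y.~Bartal, N.~Fandina, S.~W.~Umboh. Online probabilistic metric embedding: a general framework for bypassing inherent bounds. \emph{SODA}, 2020.
\bibitem{BFT} S.~Bhore, A.~Filtser, C.~D.~T\'oth. Online duet between metric embeddings and minimum-weight perfect matchings. \emph{SODA}, 2024. arXiv:2310.14078.
\bibitem{Bou} J.~Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Israel J. Math.} 52, 1985.
\bibitem{HPV} M.~Hirsch, C.~Papadimitriou, S.~Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{J. Complexity} 5, 1989.
\bibitem{IMSZ} P.~Indyk, A.~Magen, A.~Sidiropoulos, A.~Zouzias. Online embeddings. \emph{APPROX--RANDOM}, 2010.
\bibitem{JL} W.~B.~Johnson, J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.} 26, 1984.
\bibitem{KLMNS} H.~Kaplan, K.~Ligett, Y.~Mansour, M.~Naor, U.~Stemmer. Privately learning thresholds: closing the exponential gap. \emph{COLT}, 2020. arXiv:1911.10137.
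\bibitem{Klee} V.~Klee. Some topological properties of convex sets. \emph{Trans. Amer. Math. Soc.} 78, 1955.
\bibitem{LNR} N.~Licht, I.~Newman, Y.~Rabinovich. Deterministic online embedding of metric spaces into low dimensional spaces. \emph{ESA}, 2026. arXiv:2607.10624.
\bibitem{MMMR} S.~Mahabadi, K.~Makarychev, Y.~Makarychev, I.~Razenshteyn. Nonlinear dimension reduction via outer bi-Lipschitz extensions. \emph{STOC}, 2018.
\bibitem{Mat} J.~Matou\v{s}ek. Bi-Lipschitz embeddings into low-dimensional Euclidean spaces. \emph{Comment. Math. Univ. Carolin.} 31, 1990.
\bibitem{Nash} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.} 60, 1954.
\bibitem{NN} Y.~Nesterov, A.~Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{NR} I.~Newman, Y.~Rabinovich. Online embedding of metrics. \emph{SWAT}, 2020. Expanded version: arXiv:2303.15945.
\bibitem{Tao} T.~Tao. Embedding the Heisenberg group into a bounded-dimensional Euclidean space with optimal distortion. \emph{Rev. Mat. Iberoam.} 37, 2021.
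\end{thebibliography}

\appendix
\bigskip\noindent{\LARGE\bf Appendix}

\section{Five tools}\label{app:tools}

The first tool is a smooth form of Bartal's ball carving~\cite{Bar}, whose online nature was observed in~\cite{IMSZ}.

\begin{lemma}\label{lem:part}
Suppose that each $x_t$ arrives with a norm $\|\cdot\|_t$ on the ambient space. There are functions $\lambda_t\ge0$, with $\lambda_t$ determined at time $t$ and $\sum_t\lambda_t\le1$, such that:
\begin{enumerate}[(a)]
\item $\lambda_t(x)=0$ if $\|x-x_t\|_t\ge1/2$, and $\sum_{s\le t}\lambda_s(x)=1$ if $\|x-x_t\|_t\le1/4$;
\item along a segment of direction $u$, $\ \sum_t|\dot\lambda_t(x)|\lesssim\max\{\|u\|_t:\|x-x_t\|_t\le1/2\}$;
\item if the norms are Euclidean and at most $|\cdot|/\rho$, then $\lambda_t$ is smooth and $\|D^2\lambda_t\|\lesssim n^2/\rho^2$.
\end{enumerate}
\end{lemma}
When every $\|\cdot\|_t$ is the ambient norm divided by $\rho$, we call this the \emph{partition at radius $\rho$}. By (a), all $\lambda_s$ with $s>t$ vanish near $x_t$.
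\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ that is $1$ below $1/4$ and $0$ above $1/2$. Put
\[
\psi_t(x)=\frac{n^{\chi(\|x-x_t\|_t)}-1}{n-1},\qquad \lambda_t=\psi_t\prod_{s<t}(1-\psi_s).
\]
Then $\sum_{s\le t}\lambda_s=1-\prod_{s\le t}(1-\psi_s)$, which gives (a). The product rule gives (c), and also $\sum_t|\dot\lambda_t|\le2\sum_t|\dot\psi_t|\prod_{s<t}(1-\psi_s)$. Item (b) follows, as $|\dot\psi_t|\le O(\log n)(\psi_t+1/n)\|u\|_t$.
\end{proof}

The second tool selects, in a stable way, a few times at which a monotone sequence is in transition. It adapts the heavy-path method for the private interior point problem~\cite{KLMNS}. A \emph{profile} is a sequence $1=z_0\ge z_1\ge\dots\ge z_n=0$. Consider the binary tree of dyadic intervals $I=(a,b]\subseteq(0,n]$ with integer endpoints. The \emph{marks} of $I$ are $a$, $b$ and, unless $I$ is a leaf, its midpoint. Supports are understood to be closed.

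\begin{lemma}\label{lem:stamp}
There are smooth functions $\tilde w_I,w_{I,t}:\R^{n+1}\to[0,1]$, where $t$ ranges over the marks of $I$, with first and second derivatives $\tilde O(1)$. They depend only on the coordinates at the marks of $I$, and $\tilde w_I=1$ on the support of each $w_{I,t}$. For every profile $z$:
\begin{enumerate}[(a)]
\item $z$ is in the support of $\tilde w_I$ for at most one $I$ of even depth and at most one of odd depth;
\item if $z$ is in the support of $w_{I,t}$, then $t\ge1$, $z_{t-1}>0$ and $z_t<1$;
\item $w_{I,t}(z)=1$ for some $I,t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta_j=0.6+0.2j/\log n$ and $\epsilon=1/(100\log n)$. The \emph{mass} of $(a,b]$ is $z_a-z_b$. An interval of depth $j$ is \emph{$c$-critical} if its mass is at least $\theta_j-c\epsilon$ and each of its children has mass at most $\theta_{j+1}+c\epsilon$. Each of our functions is a product of at most four one-dimensional cutoffs. Let $\tilde w_I$ be $1$ where $I$ is $1$-critical, and supported where $I$ is $2$-critical. Let $w_{I,t}$ be $1$ where $I$ is $0$-critical and $z_t\in[0.1,0.9]$, and supported where $I$ is $1$-critical and $z_t\in[0.05,0.95]$. For a leaf $(a,b]$ we instead set $w_{I,a}=0$, and omit the condition on $z_b$ from $w_{I,b}$. Item (b) is immediate.

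Two $2$-critical intervals both have mass above $1/2$, so they are nested. Their depths differ by at most one, since $\theta_{j+2}-2\epsilon>\theta_{j+1}+2\epsilon$. This proves (a).

For (c), take a deepest interval $(a,b]$ whose mass is at least the $\theta_j$ of its depth. It exists because the root has mass $1$, and it is $0$-critical. If it is a leaf, or if $z_a$ or $z_b$ lies in $[0.1,0.9]$, we are done. Otherwise $z_a>0.9$ and $z_b<0.1$. Both children have mass at most $0.8$, so the value at the midpoint lies in $[0.1,0.9]$.
\end{proof}

The third tool is a convex function with a small gradient that bends near every point of a given set. It rests on the equal-volume power diagrams of~\cite{AHA}.

\begin{lemma}\label{lem:convex}
Let $P\subset\R^k$ with $1\le|P|\le n$, and let $r>0$. There is a smooth convex $\phi:\R^k\to\R$ with $|\nabla\phi|\le K^2r$, $\|D^2\phi\|\le K^2$ and $\|D^3\phi\|\le K^2/r$, such that $\tr D^2\phi\ge1$ within distance $3r$ of $P$.
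\end{lemma}
\begin{proof}
By the rescaling $\phi\mapsto c^2\phi(\cdot/c)$, we may assume that $r=1/K$. Let $Q=[0,n^{1/k}]^k$. For weights $(c_x)_{x\in P}$, put $H(y)=\max_{x\in P}(\langle y,x\rangle-c_x)$. The \emph{cell} of $x$ is the set of $y\in Q$ at which $x$ attains this maximum. Choose the weights to minimize $\int_QH+\frac n{|P|}\sum_xc_x$. A minimum exists, since this expression is invariant under a common shift of the weights and tends to infinity with their spread. Differentiating in $c_x$ shows that every cell has volume $n/|P|\ge1$. So every cell contains two points $y,y'$ with $|y-y'|\ge1$.

The convex function $\phi_0(u)=\max_{y\in Q}(\langle y,u\rangle-H(y))$ is $\sqrt k\,n^{1/k}$-Lipschitz. We have $\phi_0(x)=c_x$, and every point of the cell of $x$ is a subgradient at $x$. Let $\phi_1(u)=\mathbb E\,\phi_0(u+g)$ for a standard Gaussian vector $g$. Its first three derivatives are $\tilde O(n^{1/k})$. For $x\in P$, integration by parts and convexity give
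\[
\tr D^2\phi_1(x)=\mathbb E\langle g,\nabla\phi_0(x+g)\rangle\ge\mathbb E[\phi_0(x+g)-\phi_0(x)]\ge\mathbb E\max\{\langle y,g\rangle,\langle y',g\rangle\}\ge\frac1{\sqrt{2\pi}}.
\]
By the bound on the third derivative, the trace is at least $1/4$ within distance $3/K$ of $x$. Take $\phi=4\phi_1$.
\end{proof}

The fourth tool supplies generic directions.

\begin{lemma}\label{lem:frame}
Given at most $n^{13}$ subspaces of $\R^p$ of dimension at most $43k$, there is a $p\times(2k+1)$ matrix $\Gamma$ with $\|\Gamma\|\le1$ such that $\dist(\Gamma v,W)\ge|v|/K$ for all $v$ and all the given subspaces $W$.
\end{lemma}
\begin{proof}
Take a standard Gaussian matrix divided by $2p$. By Markov's inequality for the squared Frobenius norm, $\|\Gamma\|\le1$ with probability at least $3/4$. Each $W$ has codimension at least $17k$. So for a unit vector $v$, the probability that $\dist(\Gamma v,W)\le2/K$ is at most $(4p/K)^{17k}$. The unit sphere has a $1/K$-net of size at most $(3K)^{3k}$. A union bound finishes the proof, since $K^{13k}(3K)^{3k}(4p/K)^{17k}<1/2$.
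\end{proof}

The last tool is a vector field that is defined lazily, in the spirit of~\cite{HPV}. Its proof uses a closure argument of the kind familiar from proof complexity.

\begin{lemma}\label{lem:field}
Suppose that at most $n$ points of $\R^N$ arrive online. There is a smooth $\xi:\R^N\to\R^N$ with $|\xi|,\|D\xi\|,\|D^2\xi\|\lesssim K$ such that $\tr D\xi=1$ at each of the points. Moreover, $\xi$ is determined in a neighborhood of each point when that point arrives.
\end{lemma}
\begin{proof}
View the unit cubes of $\R^N$ as the vertices of the grid $\Z^N$. For a finite set $A$ of cubes with edge boundary $\partial A$, put $\beta(A)=K|\partial A|-|A|$. Call $A$ \emph{small} if $|A|\le K^N$. The isoperimetric inequality $|\partial A|\ge2N|A|^{k/N}$ gives $\beta(A)\ge K|A|^{k/N}$ for small $A$.

We maintain a set $A$, initially empty, that minimizes $\beta$ among its small supersets. We also maintain a flow of absolute value at most $K$ on the edges meeting $A$, with net outflow $1$ from every cube of $A$. Flow values are never changed once assigned.

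When a point arrives, add its cube and the surrounding cubes, $3^N$ in all, to $A$. Let $A'$ minimize $\beta$ among the small supersets of the result. Then $\beta(A')\le\beta(A)+2N3^NK$. Inductively,
\[
|A'|^{1/N}\le(2N3^Nn)^{1/k}\le36n^{1/k}\le K/2,
\]
so the set remains small when the next $3^N$ cubes are added.

To extend the flow to $A'$, contract all cubes outside $A'$ to one sink. For $U\subseteq A'\setminus A$, let $e_1$ count the edges from $U$ to $A$, and $e_2$ the edges from $U$ to the complement of $A\cup U$. The net amount that $U$ must send over the latter edges has absolute value at most $|U|+Ke_1$. This is at most $Ke_2$, because $\beta(A\cup U)\ge\beta(A)$. So the extension exists by the max-flow min-cut theorem, and we replace $A$ by $A'$.

At the end, give all unassigned edges flow $0$. On each cube, let the $i$th component of a field interpolate linearly between the flows, in the positive $i$th direction, through the two faces orthogonal to that direction. Normal components agree across faces, so the divergence of this field on each cube is its net outflow. Let $\xi$ be its convolution with a smooth product kernel supported in $[-\frac12,\frac12]^N$. Near an arriving point, $\xi$ depends only on the $3^N$ cubes added for it.
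\end{proof}

\section{Proof of Theorem \ref{thm:range}}\label{app:range}

Put $M=K^{20}$ and $T=K^5$. We perform steps $j=1,\dots,T$ at the scales $s_j=SM^{-c(j-1)}$, where $c\ge19$ is an absolute constant fixed below. Note that $s_T\le\Omega^{-20}S$. We maintain causal Lipschitz maps $F,h,G$ on the whole normed space, with values in $\R^k$, $\R^p$ and $\R^{p\times k}$ respectively. Initially all three are zero. Write $\E=\dot h-G\dot F$.

\begin{inv}\label{inv}
Before step $j$, $\quad|\dot F|\le j,\quad |\E|\le jK,\quad \|G\|\le jM^{17},\quad \|\dot G\|\le1/s_j$.
\end{inv}

We describe step $j$ after rescaling the space, $F$ and $h$ so that $s_j=1$. It has three parts. Set
\[
\rho=M^{-1},\qquad \Lambda=M^{14},\qquad r=M^{-16}.
\]

\noindent{\bf Part 1: freeing a direction.} Let $\lambda_1,\dots,\lambda_n$ be the partition at radius $\rho$, and let $\lambda_{n+1}=1-\sum_{t\le n}\lambda_t$. Define $U(x)\in\R^k$ by
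\begin{equation}\label{eq:prox}
U(x)+\Lambda\sum_{t=1}^{n+1}\lambda_t(x)\nabla\phi_{t-1}(U(x))=F(x).
\end{equation}
Here $\phi_0=0$, and $\phi_t$ is given by Lemma~\ref{lem:convex} for $r$ and the set $P_t=U(X_t)$. The definition is not circular, and $U$ is causal, because the equation at $x_t$ involves only $\phi_0,\dots,\phi_{t-1}$.

The left side of~\eqref{eq:prox} is the gradient of a strongly convex function of $U$. So there is a unique solution, and it depends smoothly on $F$ and the $\lambda_t$. Clearly $|U-F|\le\Lambda K^2r=K^2/M^2$. Let $A=\sum_t\lambda_tD^2\phi_{t-1}(U)$, a positive semidefinite matrix. Differentiating~\eqref{eq:prox} and using Lemma~\ref{lem:part}(b), we get
\[
(\mathrm{Id}+\Lambda A)\dot U=\dot F+\tilde O(K^2/M).
\]
Put $B=A/\max\{1,\tr A\}$. Since $\|A(\mathrm{Id}+\Lambda A)^{-1}\|\le1/\Lambda$, it follows that
\begin{equation}\label{eq:slow}
|\dot U|\le j+\tfrac12,\qquad \|B\|\le1,\qquad |B\dot U|\le M^{-13}.
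\end{equation}
Also, $B$ is causal and $M^{O(1)}$-Lipschitz. Writing $\delta_m(x)=\dist(x,X_m)$, we have
\begin{equation}\label{eq:trace}
\delta_m(x)\ge\rho\ \text{ and }\ \dist(U(x),P_m)\le3r\quad\Longrightarrow\quad\tr B(x)=1.
\end{equation}
Indeed, in this case $\lambda_t(x)\ne0$ only for $t>m$, and for such $t$ we have $P_m\subseteq P_{t-1}$. So $\tr A(x)\ge1$.

\medskip\noindent{\bf Part 2: separating far pairs.} Let $\alpha_t$ be the indicator of the $2r$-neighborhood of $P_t$, convolved with a fixed smooth product kernel supported in the ball of radius $r$. Then $\alpha_t=1$ within distance $r$ of $P_t$, $\alpha_t=0$ beyond distance $3r$, and $\alpha_t\le\alpha_{t+1}$. Its first two derivatives are $\tilde O(1/r)$ and $\tilde O(1/r^2)$. Let $\zeta$ be a smooth nonincreasing cutoff that is $1$ below $\rho$ and $0$ above $2\rho$, with first two derivatives $O(M)$ and $O(M^2)$. Define a profile $z(x)$ by
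\[
z_t(x)=1-\alpha_t(U(x))\,\zeta(\delta_t(x))\qquad(1\le t<n).
\]
From now on the functions of Lemma~\ref{lem:stamp} are evaluated at $z(x)$. Put $w_t=\sum_Iw_{I,t}\le2$. At each $x$, at most six of the $w_t$ are nonzero, and one of them is at least $1$. We have $z_t(x_s)=0$ for $t\ge s$, so Lemma~\ref{lem:stamp}(b) gives
\begin{equation}\label{eq:fresh}
z(x_s)\text{ is in the support of }w_{I,t}\quad\Longrightarrow\quad t\le s\ \text{ and }\ \delta_t(x_s)<2\rho.
\end{equation}

At time $t$ we choose a map $e_t$ and a matrix $\Gamma_t$. By result (b) of Section~\ref{sec:notation}, the metric $\min\{1,\|x-y\|\}$ on $X_t$ has a non-expanding embedding into $\R^{2k}$ with contraction at most $K$. Translate it so that $x_1$ goes to $0$, and extend each coordinate to a $1$-Lipschitz function from the whole space to $[-1,1]$. Call the result $e_t^0$, and put $e_t=(1,e_t^0)\in\R^{2k+1}$.

Let $Y_i$ be the span of $h(x_i)$ and the columns of $G(x_i)$, taken before the present step. Choose $\Gamma_t$ by Lemma~\ref{lem:frame} for all the subspaces
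\[
W_i+Y_i+Y_{i'}+\sum_{s\in H}\mathrm{range}(\Gamma_s),\qquad i,i'\le t,\quad H\subseteq\{1,\dots,t-1\},\quad|H|\le11.
\]
There are at most $n^{13}$ of them, each of dimension at most $5(k+1)+11(2k+1)\le43k$. Define
\[
q=\sum_tw_t\,\Gamma_te_t.
\]
By the chain rule, $\dot q=\sum_tw_t\Gamma_t\dot e_t+\Xi\dot U+\sum_{I,m}b_{I,m}\dot\delta_m$. Here $m$ ranges over the marks of $I$ other than $0$ and $n$, and, with $q_{I,m}=\sum_t(\partial w_{I,t}/\partial z_m)\Gamma_te_t$,
\[
\Xi=-\sum_{I,m}\zeta(\delta_m)\,q_{I,m}\nabla\alpha_m(U)^{\mathsf T},\qquad b_{I,m}=-\alpha_m(U)\,\zeta'(\delta_m)\,q_{I,m}.
\]
Near any point at most two intervals $I$ contribute. Hence $|q|\lesssim1$, $\|\Xi\|\lesssim M^{16}$ and $|b_{I,m}|\lesssim M$. These maps, and $\tilde w_I$, are $M^{O(1)}$-Lipschitz. They are causal by~\eqref{eq:fresh}, and because for $m\ge s$ we have $\delta_m(x_s)=0$ and $\alpha_m=1$ near $U(x_s)$. By~\eqref{eq:trace},
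\begin{equation}\label{eq:b}
b_{I,m}(x)\ne0\quad\Longrightarrow\quad\tr B(x)=1\ \text{ and }\ \tilde w_I=1.
\end{equation}

Now replace $(F,h,G)$ by
\[
\big(U,\ \ h+G(U-F)+q,\ \ G+\Xi\big).
\]
This changes $\E$ by
\begin{equation}\label{eq:err}
\dot G(U-F)+\dot q-\Xi\dot U=\sum_{I,m}b_{I,m}\dot\delta_m+\tilde O(1).
\end{equation}

\begin{lemma}\label{lem:far}
Let $x,y\in X$ with $\|x-y\|\ge1$. After Part 2, $\dist(h(x)-h(y),W_i)\gtrsim K^{-13}$ for some $i$ with $\|x_i-x\|<2\rho$.
\end{lemma}
\begin{proof}
Let $t^*$ be the largest $t$ with $\max\{w_t(x),w_t(y)\}\ge1$. By~\eqref{eq:fresh}, there are $i,i'\le t^*$ with $\|x-x_i\|<2\rho$ and $\|y-x_{i'}\|<2\rho$. Thus $\|x_i-x_{i'}\|\ge1/2$, and $|e^0_{t^*}(x)-e^0_{t^*}(y)|\ge1/(3K)$. Write
\[
q(x)-q(y)=\sum_t\Gamma_tv_t,\qquad v_t=w_t(x)e_t(x)-w_t(y)e_t(y).
\]
At most twelve $v_t$ are nonzero. The first coordinate of $v_{t^*}$ is the difference of the two weights, and one of these weights is at least $1$. Hence $|e^0_{t^*}(x)-e^0_{t^*}(y)|\le(1+\sqrt{2k})|v_{t^*}|$, and so $|v_{t^*}|\gtrsim1/K$.

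Let $\epsilon=\dist(q(x)-q(y),\,W_i+Y_i+Y_{i'})$. For each $t\ge t^*$, the choice of $\Gamma_t$ gives
\[
|v_t|/K\le\epsilon+\sum_{t'>t}|v_{t'}|.
\]
Going through the nonzero $v_t$ in decreasing order of $t$, we obtain $|v_{t^*}|\le(K+1)^{12}\epsilon$. Therefore $\epsilon\gtrsim K^{-13}$.

In terms of the maps before the step, the new value of $h-q$ at $x$ is $h(x)+G(x)(U(x)-F(x))$. Integrate $\dot h=G\dot F+\E$ from $x_i$ to $x$, using Invariant~\ref{inv}. This shows that the value is within $O(TK\rho)=O(K^{-14})$ of
\[
h(x_i)+G(x_i)(U(x)-F(x_i))\in Y_i.
\]
The same holds for $y$ and $Y_{i'}$, and the lemma follows.
\end{proof}

\noindent{\bf Part 3: restoring the invariant.} It remains to cancel the sum in~\eqref{eq:err}, which we do with Nash-type oscillations. Divide the pairs $(I,m)$ into six classes, according to the parity of the depth of $I$ and to whether $m$ is its left, middle or right mark. By Lemma~\ref{lem:stamp}(a), near any point at most one pair of each class contributes.

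Let $\gamma(\tau)=(\sqrt2\sin(l\tau)/l)_{l=1}^k$. The matrix $\gamma'\gamma'^{\mathsf T}$ has mean $\mathrm{Id}$ over a period, so $\Theta(\tau)=\int_0^\tau(\gamma'\gamma'^{\mathsf T}-\mathrm{Id})$ is periodic. All of $\gamma,\gamma',\gamma'',\Theta$ are $\tilde O(1)$.

We treat the classes in rounds $i=1,\dots,6$. Let $\kappa_i=M^{2i-13}$. Before round $i$ we will have $|B\dot F|\lesssim\kappa_{i-1}$; for $i=1$ this is~\eqref{eq:slow}. For a small $a>0$, add to the current $F,G,h$ the causal maps
\begin{gather*}
F^+=\kappa_ia\sum\tilde w_I\,\gamma(\delta_m/a),\qquad
G^+=\kappa_i^{-1}\sum b_{I,m}\,\gamma'(\delta_m/a)^{\mathsf T}B,\\
h^+=GF^++a\sum b_{I,m}\tr\big(B\,\Theta(\delta_m/a)\big),
\end{gather*}
where the sums are over the $i$th class. Consider the one pair that contributes near a given point, and write $b=b_{I,m}$. In $\dot F^+$ and $\dot h^+$, a derivative that does not fall on the argument $\delta_m/a$ leaves a factor $a$. So, by~\eqref{eq:b}, the following hold up to errors of size $aM^{O(1)}$:
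\[
\dot F^+=\kappa_i\tilde w_I\gamma'\dot\delta_m,\qquad
\dot h^+-G\dot F^+=b\,(\gamma'^{\mathsf T}B\gamma'-1)\,\dot\delta_m,\qquad
G^+\dot F^+=b\,(\gamma'^{\mathsf T}B\gamma')\,\dot\delta_m.
\]
Also $|h^+|\le aM^{O(1)}$. The exponents depend on the Lipschitz constant of the current $G$, but not on $a$. Choose $a=M^{-c_i}$, with $c_i$ an absolute constant so large that these errors and $|h^+|$ are at most $M^{-13}$. Then $G^+$ is again $M^{O(1)}$-Lipschitz, so the constants $c_1,\dots,c_6$ can be chosen in turn.

We have $|G^+\dot F|\lesssim M\kappa_{i-1}/\kappa_i=1/M$. The round therefore changes $\E$ by
\[
(\dot h^+-G\dot F^+)-G^+\dot F^+-G^+\dot F=-b\,\dot\delta_m+\tilde O(1/M),
\]
which cancels the contribution of the class to~\eqref{eq:err}. Moreover $|\dot F^+|\lesssim\kappa_i$, so $|B\dot F|\lesssim\kappa_i$ after the round, as the next round requires.

Over the whole step, the bound on $|\dot F|$ grows by $\frac12+\tilde O(1/M)$, the bound on $|\E|$ by $\tilde O(1)$, and the bound on $\|G\|$ by $\tilde O(M^{16})$. At the end $\|\dot G\|\le M^c$ for an absolute constant $c\ge19$, and this is the constant used to define the scales. Thus Invariant~\ref{inv} holds for $j+1$.

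\medskip\noindent{\bf Distortion analysis:} We return to the original units. Step $j$ moves $h$ by at most $M^{17}s_j$, so the final map satisfies $|h|\le2M^{17}S$. By the invariant, $|\dot h|\le(T+1)^2M^{17}+(T+1)K\le M^{18}$. Hence $g=h/M^{18}$ is $1$-Lipschitz and bounded by $S$.

Given a pair with $\Omega^{-20}S\le\|x-y\|\le S$, take the first $j$ with $s_j\le\|x-y\|$. Then $s_j\ge M^{-c}\|x-y\|$. After Part 2 of step $j$, all remaining changes to $h$ total $O(s_j/M)$. By Lemma~\ref{lem:far}, the final map satisfies $\dist(h(x)-h(y),W_i)\ge K^{-14}s_j$ for some $i$ with $\|x_i-x\|\le S$. This proves the theorem with $C_1=14+20(18+c)$.\qed

\section{Proof of Lemma \ref{lem:sep}}\label{app:sep}

We write $\negl$ for any quantity of norm at most $n^{O(1)}/\Omega$. Let $J_t=J(x_t)$, and let $W_t$ be the span of its left singular vectors with singular value above $\sqrt\eta$. By Observation~\ref{obs:pot}, $\dim W_t\le3N$. Put
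\[
Q_t=\big(L(x_t)^2\,\mathrm{Id}-J_t^{\mathsf T}J_t\big)^{1/2},\qquad \Pi_t=\eta\,(\eta\,\mathrm{Id}+J_tJ_t^{\mathsf T})^{-1}.
\]
Thus $|Q_tu|$ measures the unused expansion in direction $u$, and $\Pi_t$ is a smoothed projection onto $W_t^\perp$. We have $\sqrt\eta\,|u|\le|Q_tu|\le2|u|$, $\|\Pi_t\|\le1$ and $\|\Pi_tJ_t\|\le\sqrt\eta/2$. By regularity, $\|\Pi_s-\Pi_t\|=O(|x_s-x_t|/\eta)$, and $|Q_tu|=(1+\negl)|Q_su|$ whenever $|x_s-x_t|\le1/\Omega$.

\medskip\noindent{\bf The input to Theorem \ref{thm:range}.} We glue the norms $|Q_t\cdot|$ into one metric. Let $S=\Omega^{-2}$, and let $\lambda_t$ be the partition at radius $1/\Omega$. For $y\in\R^n$, let $\psi(y)$ be the function $(S-|y-\cdot|)_+$ on $\R^n$. In the supremum norm, $\|\psi(y)\|=S$ and $\|\psi(y)-\psi(y')\|=\min\{S,|y-y'|\}$. Define the causal map
\[
\Phi(x)=\big(\lambda_t(x)\,\psi(Q_tx)\big)_{t=1}^n,
\]
where the norm of a tuple is the sum of the norms of its entries. By Lemma~\ref{lem:part}(b), the variation of the $\lambda_t$ contributes only $\tilde O(S\Omega|x-y|)$ to $\|\Phi(x)-\Phi(y)\|$. Also, points more than $1/\Omega$ apart share no nonzero $\lambda_t$. Hence
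\begin{equation}\label{eq:Phi}
\|\Phi(x_s)-\Phi(x_t)\|=\begin{cases}(1+\negl)\,|Q_s(x_s-x_t)|&\text{if }|x_s-x_t|\le S/2,\\ 2S&\text{if }|x_s-x_t|>1/\Omega.\end{cases}
\end{equation}
Apply Theorem~\ref{thm:range} to the points $\Phi(x_t)$ and the subspaces $W_t$, and let $g_t$ be the outputs. By~\eqref{eq:Phi} and $|g_t|\le S$, we have $|g_s-g_t|\le4|x_s-x_t|$ for all $s,t$.

\medskip\noindent{\bf The perturbation.} Put
\[
y_t=K^{-1}\Pi_t\Big(g_t-\sum_{\text{anchors }x_a}(1-|x_t-x_a|)_+\,g_a\Big).
\]
Later anchors do not contribute, so $y_t$ is known at time $t$. It is zero at anchors, and $|y_t|\le nS$. The subtracted sum is $nS$-Lipschitz in $x_t$, and therefore
\begin{equation}\label{eq:y}
y_s-y_t=K^{-1}\Pi_s(g_s-g_t)+\negl\cdot|x_s-x_t|.
\end{equation}
Let $\epsilon=\Omega^{-12}$, let $\mu_t$ be the partition of Lemma~\ref{lem:part} for the norms $|Q_t\cdot|/\epsilon$, and define $v=\sum_t\mu_ty_t$.

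Both $v$ and $Dv$ are causal. We have $|v|\le1$ and $\|D^2v\|\le n^{O(1)}S/\epsilon^2\le\Omega^{23}$, which gives the claimed regularity. Within distance $\epsilon/8$ of an anchor $x_a$ we have $\mu_a=1$, which proves (b).

Let $|x-x_s|\le\epsilon/8$. There $\sum_t\mu_t=1$. Every $t$ with $|Q_t(x-x_t)|\le\epsilon/2$ satisfies $|x_t-x_s|\le\epsilon/\sqrt\eta$ and $|Q_s(x_t-x_s)|\le\epsilon$, and so $|g_t-g_s|\le2\epsilon$ by~\eqref{eq:Phi}. Applying~\eqref{eq:y} to $v=y_s+\sum_t\mu_t(y_t-y_s)$, we get
\begin{equation}\label{eq:v}
|v(x)-y_s|\le\epsilon,\qquad Dv(x)=\Pi_sZ+\negl,\qquad\text{where } Z=K^{-1}\sum_t(g_t-g_s)D\mu_t(x).
\end{equation}
By Lemma~\ref{lem:part}(b), $|Zu|\lesssim|Q_su|/K$, and in particular $|Zu|\le|Q_su|$ for all $u$. This proves (a): use the bound on $Dv$ for pairs at distance at most $\epsilon/8$, and use~\eqref{eq:y} with $|v(x_s)-y_s|\le\epsilon$ for the other pairs. Furthermore, with $L=L(x_s)$,
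\[
|J_su+\Pi_sZu|^2\le|J_su|^2+2|\Pi_sJ_su|\,|Zu|+|Q_su|^2\le(L^2+2\sqrt\eta)|u|^2.
\]
So $\|J_s+Dv(x_s)\|\le L+\sqrt\eta+\negl$, and the new data are admissible.

\medskip\noindent{\bf Contraction.} Let $u=x_s-x_t$ with $\Omega^{-11}\le|u|\le\Omega^{-3}$. By regularity, \eqref{eq:y} and~\eqref{eq:v},
\begin{equation}\label{eq:diff}
(f+v)(x_s)-(f+v)(x_t)=J_su+K^{-1}\Pi_s(g_s-g_t)+\negl\cdot|u|.
\end{equation}
If $|J_su|\ge|u|/2$, then (c) holds, since the second term is at most $4|u|/K$.

Otherwise $|Q_su|\ge0.8|u|$, so $\|\Phi(x_s)-\Phi(x_t)\|$ lies between $|u|/2$ and $4|u|$. Theorem~\ref{thm:range} then gives an $i$ with $\dist(g_s-g_t,W_i)\ge K^{-C_1}|u|/2$ and $\|\Phi(x_i)-\Phi(x_s)\|\le S$. By~\eqref{eq:Phi}, $|x_i-x_s|\le1/\Omega$, so we may replace $J_s,\Pi_s$ by $J_i,\Pi_i$ in~\eqref{eq:diff}. Project~\eqref{eq:diff} onto $W_i^\perp$. The symmetric matrix $\Pi_i$ preserves this subspace, and its eigenvalues there are at least $1/2$. The projection of $J_iu$ has length at most $\sqrt\eta\,|u|$. Hence the length of~\eqref{eq:diff} is at least
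\[
\big(K^{-C_1-1}/4-\sqrt\eta-\negl\big)|u|\ge2K^{-C_1-2}|u|,
\]
which proves (c).\qed

\section{Proof of Lemma \ref{lem:cool}}\label{app:cool}

We first bound the effect of a perturbation on the potential. This is the usual local-norm estimate for logarithmic barriers~\cite{NN}.

\medskip\noindent{\bf The local norm.} For a $p\times n$ matrix $Z$, let $\hat Z=\left(\begin{smallmatrix}0&Z\\Z^{\mathsf T}&0\end{smallmatrix}\right)$. Fix an admissible pair $(J,L)$, with singular value decomposition $J=\sum_i\sigma_ia_ib_i^{\mathsf T}$. The eigenvalues of $\hat J$ are $\pm\sigma_i$ and zeros. So, with $\mathrm i=\sqrt{-1}$,
\[
\Pot(J,L)=\ln|\det(\hat J-\mathrm i\eta)|-\ln|\det(\hat J-L)|+(\text{a term independent of }J).
\]
Its derivative with respect to $J$ is the linear functional
\[
\ell(Z)=\mathrm{Re}\,\tr\Big[\big((\hat J-\mathrm i\eta)^{-1}-(\hat J-L)^{-1}\big)\hat Z\Big]=\sum_i\varphi'(\sigma_i)\,a_i^{\mathsf T}Zb_i.
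\]
Let $\varrho(\sigma)=\min\{\sqrt{\eta^2+\sigma^2},\,L-|\sigma|\}$ and $R=\varrho(\hat J)\succeq\eta\,\mathrm{Id}$. Define $\|Z\|_*=\|R^{-1/2}\hat ZR^{-1/2}\|$. This is the least $c$ with $-cR\preceq\hat Z\preceq cR$.

For $\omega\in\{\mathrm i\eta,L\}$ we have $\varrho(\sigma)\le|\sigma-\omega|$. So the eigenvalues of $(\hat J-\omega)^{-1}\hat Z$ have modulus at most $\|Z\|_*$, and at most $2p$ of them are nonzero. Suppose that $\|Z\|_*\le1/2$. Then $\hat J+\hat Z\preceq\hat J+R/2\prec L\,\mathrm{Id}$. Using $|\ln(1+z)-z|\le|z|^2$ for $|z|\le1/2$, we conclude that
\begin{equation}\label{eq:taylor}
\|J+Z\|<L\qquad\text{and}\qquad\Pot(J+Z,L)\le\Pot(J,L)+\ell(Z)+4p\|Z\|_*^2.
\end{equation}

We need some crude continuity bounds. Clearly $\|Z\|_*\le\|Z\|/\eta$ and $|\ell(Z)|\le4p\|Z\|/\eta$. Suppose that two admissible pairs differ by at most $\eta^{10}$. A $1$-Lipschitz function acts on symmetric matrices as a $1$-Lipschitz map for the Frobenius norm. So the two matrices $R$ differ by at most $\eta^9$, and the two norms $\|\cdot\|_*$ agree within a factor $2$. The resolvents have norm at most $1/\eta$, so the two values of $\ell(Z)$ differ by at most $\eta^7\|Z\|$. Since singular values are $1$-Lipschitz, the two potentials differ by at most $\eta^2$.

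\medskip\noindent{\bf The perturbation.} Rescale so that $s=1$, and put $\theta=K^{-3}$ and $\epsilon=\eta^{20}$. Let $H$ be the set of $t$ for which $x_t$ is not cool. Fix $t\in H$, and use the notation above for the pair of $x_t$. By Observation~\ref{obs:pot}, $\sigma_i\ge\eta$ for $i\le N$. For these $i$,
\[
\varphi'(\sigma_i)\ge\frac1{\sigma_i}+\frac1{L-\sigma_i}-\frac1{L+\sigma_i}\ge\max\Big\{\frac1{\sigma_i},\frac1{L-\sigma_i}\Big\}.
\]
So $\beta_i=\varphi'(\sigma_i)^{-1/2}$ satisfies $\beta_i^2\le\min\{1,\varrho(\sigma_i)\}$. Let $U_t$ and $V_t$ be the matrices with columns $\beta_ia_i$ and $\beta_ib_i$ respectively, for $i\le N$. Since $\varrho$ is even, $R$ multiplies both $(a_i,0)$ and $(0,b_i)$ by $\varrho(\sigma_i)$. Thus, at the pair of $x_t$, every $N\times N$ matrix $Y$ satisfies
\begin{equation}\label{eq:chart}
\ell(U_tYV_t^{\mathsf T})=\tr Y,\qquad\|U_tYV_t^{\mathsf T}\|_*\le\|Y\|.
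\end{equation}

Let $\xi_t$ be the field of Lemma~\ref{lem:field} for the points $V_t^{\mathsf T}x_j/\epsilon$, $j=t,\dots,n$. Let $\lambda_t$ be the partition at radius $\eta^{10}$, and define
\[
v(x)=-\theta\epsilon\sum_{t\in H}\lambda_t(x)\,U_t\,\xi_t(V_t^{\mathsf T}x/\epsilon).
\]
Both $v$ and $Dv$ are causal. By Lemma~\ref{lem:part}, $\|D^2v\|\le\eta^{-21}$ and
\begin{equation}\label{eq:Dv}
Dv(x)=-\theta\sum_{t\in H}\lambda_t(x)\,U_t\,D\xi_t(V_t^{\mathsf T}x/\epsilon)\,V_t^{\mathsf T}+O(\eta^{10}).
\end{equation}
This gives the regularity and (a). For $x_t$ as in (b), we have $t\notin H$, and $\lambda_t=1$ within distance $\eta^{10}/4$ of $x_t$. This proves (b).

\medskip\noindent{\bf The potential.} Let $x\in X$ have the pair $(J,L)$, and let $\mu=\sum_{t\in H}\lambda_t(x)$. If $\lambda_t(x)\ne0$, then $x_t$ is exposed no later than $x$, and by regularity their pairs differ by at most $\eta^{10}$. By~\eqref{eq:chart}, \eqref{eq:Dv} and the continuity bounds, at the pair of $x$ we have
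\[
\ell(Dv(x))\le-\mu\theta+\eta^6,\qquad\|Dv(x)\|_*\lesssim\mu\theta K+\eta^9.
\]
Since $\theta K^2=1/K$, estimate~\eqref{eq:taylor} gives $\|J+Dv(x)\|<L$ and
\[
\Pot(J+Dv(x),L)\le\Pot(J,L)-\mu\theta/2+\eta^2.
\]
Increasing $L$ by $\eta$ restores admissibility and lowers the potential by at least $\eta$. If $\mu=1$, the potential has dropped by at least $\theta/2$. If $\mu<1$, then $\lambda_t(x)\ne0$ for some cool $x_t$. In that case $\Pot(J,L)\le\Pot^*+\eta^2$, and the new potential is at most $\Pot^*+2\eta^2-\eta\le\Pot^*$. This proves (c).\qed

\end{document}
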